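\documentclass{amsart}
\usepackage{amsmath,amssymb,hyperref}

\def\Z{{\mathbb Z}}
\def\R{{\mathbb R}}
\def\cA{{\mathcal A}}
\def\cB{{\mathcal B}}
\def\cM{{\mathcal M}}
\def\cP{{\mathcal P}}
\def\bM{{\overline{\mathcal M}}}
\def\pd{\partial}
\newcommand\ti{\widetilde}

\newtheorem{dfn}{Definition}[section]
\newtheorem{lem}[dfn]{Lemma}
\newtheorem{thm}[dfn]{Theorem}
\newtheorem{rmk}[dfn]{Remark}
\newtheorem{cor}[dfn]{Corollary}

\begin{document}

\title[Corners of Morse trajectory spaces]{Corners of Morse trajectory spaces, and a converse to the simplicial volume bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the least number of maximally broken trajectories of a Morse-Smale gradient flow on a closed oriented manifold of dimension $n\geq 6$ depends only on the image of the fundamental class in the homology of the fundamental group. Up to factors depending on $n$, it is the integral $\ell^1$-norm of this class. This gives a converse to the Gromov-Alpert inequality and a Morse theoretic description of simplicial volume.
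\end{abstract}

\maketitle

\section{Introduction}

Let us first set up the objects to be counted; see \cite{milnor, wehrheim} for background. Throughout, $X$ is a closed, connected, oriented smooth manifold of dimension $n\geq 3$ with fundamental group $\pi$. A {\em Morse-Smale pair} $(f,g)$ is a Morse function together with a metric for which all unstable and stable manifolds meet transversely. It is {\em Euclidean} if $g$ is the standard metric in Morse coordinates at each critical point. We write $|p|$ for the Morse index and $\cM(p,q)$ for the manifold of unparametrized negative gradient flow lines from $p$ to $q$, which has dimension $|p|-|q|-1$.

Adding broken flow lines turns $\cM(p,q)$ into a compact manifold with corners $\bM(p,q)$, in which the codimension of a stratum is the number of breakings \cite[Theorem~2.3]{wehrheim}. The deepest corners that can occur on $X$ are the {\em maximally broken trajectories}. These consist of $n$ flow lines and visit one critical point of each index. There are
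\begin{equation}\label{nu}
\nu(f,g) := \sum_{p_n,\ldots,p_0}\;\prod_{j=1}^n \#\cM(p_j,p_{j-1}), \qquad |p_j|=j ,
\end{equation}
of them. We call the minimum $\nu(X)$ of $\nu(f,g)$ over all Morse-Smale pairs the {\em corner number} of $X$.

These corners cannot always be avoided. Following a suggestion of Gromov \cite{gromov2}, Alpert \cite{alpert} proved that their number is at least the simplicial volume $\|X\|$ of \cite{gromov1}. For aspherical $X$, Campagnolo and Sauer \cite{cs} gave lower bounds in terms of integral homology. In the other direction, a triangulation of $X$ yields a flow with $(n+1)!$ maximally broken trajectories per top simplex. That bound sees all the topology of $X$, whereas simplicial volume only sees the image
$$
[X]_\pi\in H_n(\pi;\Z)
$$
of the fundamental class under the classifying map. An efficient cycle for $[X]_\pi$ is a singular space which need not even map to $X$, so there is no evident way to make a flow out of it.

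Our first goal is to do just that when $n\geq6$. Theorem~\ref{thm:norm} shows that $\nu(X)$ equals the integral $\ell^1$-norm of $[X]_\pi$, up to factors that depend only on $n$. Our second goal is an exact statement: by Theorem~\ref{thm:comp}, the number $\nu(X)$ itself is determined by the pair $(\pi,[X]_\pi)$ and is monotone under group homomorphisms. In particular it is a homotopy invariant. Both results come from Theorem~\ref{thm:real}, which realizes the corner count of any algebraic model with the correct homology class by a Euclidean Morse-Smale pair on $X$. The conclusions fail for $n=3$, see Remark~\ref{rmk:three}. We do not settle $n=4,5$, and we do not determine the best constants in Theorem~\ref{thm:norm}.

The construction adds many critical points instead of cancelling them. They come in three families. One is a copy of the model. The second cannot be left along flow lines of index difference $1$, and the third cannot be entered along such flow lines. Hence the last two families contribute nothing to \eqref{nu}, although they can carry all the remaining topology of $X$. The only obstruction to fitting the three families together turns out to be the difference of two classes in $H_n(\pi;\Z)$.

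The geometric tools are those of the $s$-cobordism theorem \cite{kervaire, milnor, wall}. The formulation of Theorem~\ref{thm:comp} is modelled on the homological invariance of systolic constants and minimal entropy due to Babenko and Brunnbauer \cite{babenko, brunnbauer}. The use of a cap product in Lemma~\ref{lem:cycle} is borrowed from Gromov's argument bounding Betti numbers by integral simplicial volume, see \cite{flps}.

Section~\ref{results} states the results. Section~\ref{patterns} produces algebraic models from flows and from cycles, and deduces Theorems~\ref{thm:norm} and \ref{thm:comp} from Theorem~\ref{thm:real}. Section~\ref{moves} collects the moves on handle decompositions with which Theorem~\ref{thm:real} is proven in Section~\ref{real}.

\section{Corner numbers, simplicial volume, and corner patterns}\label{results}

\subsection{Corner numbers and simplicial volume}

For a group $G$ let $B_j(G)=\Z[G^{j+1}]$ be the standard free resolution of $\Z$, with the diagonal left action and the simplicial boundary. The {\em integral norm} $\|a\|_\Z$ of a class $a\in H_n(G;\Z)$ is the least sum of absolute values of the coefficients of a cycle in $\Z\otimes_G B_n(G)$ representing $a$. For aspherical $X$, the number $\|[X]_\pi\|_\Z$ is the integral simplicial volume of $X$. For any $X$, rational approximation of cycles and Gromov's mapping theorem \cite{gromov1} give
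\begin{equation}\label{stable}
\|X\| = \lim_{d\to\infty} \tfrac1d\,\|\,d\,[X]_\pi\|_\Z = \inf_{d\geq1} \tfrac1d\,\|\,d\,[X]_\pi\|_\Z .
\end{equation}

\begin{thm}\label{thm:norm}
Let $n\geq 6$ and $K_n:=(\lfloor n/2\rfloor+1)!\,(\lceil n/2\rceil+1)!$. Then every closed, connected, oriented $n$-manifold $X$ satisfies
$$
2\,\|[X]_\pi\|_\Z \;\leq\; \nu(X) \;\leq\; K_n\,\|[X]_\pi\|_\Z .
$$
\end{thm}

The first inequality is an integral form of the bounds in \cite{alpert, cs} and has a short proof. The point of the theorem is the second inequality.

\begin{thm}\label{thm:comp}
Let $X,X'$ be closed, connected, oriented manifolds of dimension $n\geq6$ with fundamental groups $\pi,\pi'$. If some homomorphism $\pi\to\pi'$ maps $[X]_\pi$ to $\pm[X']_{\pi'}$, then $\nu(X')\leq\nu(X)$.
\end{thm}

\begin{cor}\label{cor}
In dimensions $n\geq 6$ the following hold.
\begin{enumerate}
\item $X$ carries a Morse-Smale pair without maximally broken trajectories if and only if $[X]_\pi=0$.
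\item If there is a map $X\to X'$ of degree $\pm1$, then $\nu(X)\geq\nu(X')$. Equality holds if the map induces an isomorphism of fundamental groups. In particular, $\nu$ is a homotopy invariant.
\item Let $\nu_\R(X)$ be the infimum of $\nu(X')/d$ over all maps $X'\to X$ of degree $d\geq1$ from closed, connected, oriented $n$-manifolds. Then
$$
2\,\|X\|\;\leq\;\nu_\R(X)\;\leq\; K_n\,\|X\| .
$$
\item If $X$ is aspherical and $\pi$ is residually finite and amenable, then there are $d$-sheeted coverings $X'\to X$ with $\nu(X')/d$ arbitrarily small.
\end{enumerate}
\end{cor}

\begin{proof}
Parts (1) and (2) are immediate. For (3), norms do not increase under homomorphisms, so $\nu(X')\geq2\|\,d\,[X]_\pi\|_\Z\geq 2d\,\|X\|$. Conversely, the connected sum of $d$ copies of $X$ has a degree $d$ map to $X$ that is surjective on fundamental groups. The kernel is normally generated by finitely many loops, since $\pi$ is finitely presented. Surgery on these loops gives a degree $d$ map $X_d\to X$ that is an isomorphism on fundamental groups. Thus $\nu(X_d)\leq K_n\|\,d\,[X]_\pi\|_\Z$, and we apply \eqref{stable}. Under the assumptions of (4), the integral simplicial volume per sheet of finite coverings has infimum zero by \cite{flps}, so Theorem~\ref{thm:norm} applies.
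\end{proof}

Part (1) is a Morse theoretic counterpart of the theorem of Berstein and \v{S}varc \cite{berstein}, by which the Lusternik-Schnirelmann category of $X$ is less than $n$ exactly when $[X]_\pi=0$.

\begin{rmk}\label{rmk:three}\rm
Homotopy invariance and the upper bound both fail for $n=3$. Let $t\geq3$ be odd and $m=t^4+1$. The lens spaces $L(m,1)$ and $L(m,t^2)$ are homotopy equivalent. Since $m/t^2=t^2+1/t^2$, the second has a layered triangulation with fewer than $2t^2$ tetrahedra \cite{jrt}. Hence $\nu(L(m,t^2))\leq48t^2$, and by Lemma~\ref{lem:lower} both fundamental classes have integral norm at most $24t^2$.

On the other hand, by Lemma~\ref{lem:flow} a Morse-Smale pair gives a Heegaard diagram with at most $\nu(f,g)/4$ intersection points. The number of such points bounds Matveev's complexity from above \cite{matveev}. For even $m\geq4$ the complexity of $L(m,1)$ is $m-3$ by \cite{jrt}. So $\nu(L(m,1))\geq4(t^4-2)$.
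\end{rmk}

\subsection{Corner patterns}\label{def}

In the middle range of indices, the Whitney trick reduces the counting of flow lines to algebra over the group ring. Near the two ends one has to remember nonabelian data, which we now describe. All modules are left modules, and the basis elements of a based complex are called {\em cells}.

A {\em presentation over a group $G$} consists of finitely many generators $x$, a finite list of words $r$ in them, and a homomorphism $v\mapsto\bar v$ from the free group on the generators to $G$ with all $\bar r=1$. The words are called relators and may be unreduced, repeated, or empty. The presentation is {\em full} if it presents $G$. Its {\em chain complex} $P_2\to P_1\to P_0=\Z G$ has the relators and generators as cells, with
$$
\pd x=\bar x-1,\qquad \pd r={\textstyle\sum_x}\,\overline{\pd r/\pd x}\;x
$$
given by Fox derivatives. This is the cellular complex of the $G$-covering of the presentation complex $K$. An {\em identity} for a chain $z\in P_2$ is a finite sequence of words $v_i$, relators $r_i$, and signs $\varepsilon_i$ such that
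\begin{equation}\label{identity}
{\textstyle\prod_i}\, v_i\, r_i^{\varepsilon_i}\,v_i^{-1}=1 \;\text{ in the free group},
\qquad z={\textstyle\sum_i}\,\varepsilon_i\,\bar v_i\, r_i \;\text{ in } P_2.
\end{equation}
For a full presentation, $P_2\to P_1\to P_0\to\Z\to0$ is exact and every cycle in $P_2$ has an identity. Indeed, the cycles form $\pi_2(K)$ by the Hurewicz theorem, and $\pi_2(K)$ is the kernel of $\pi_2(K,K^1)\to\pi_1(K^1)$.

Let $W$ be a finite based free $\Z G$-complex in degrees $0,\ldots,n$ with $\pd w=\sum\lambda_{ww'}w'$. Its {\em dual} $W^\dagger$ has a cell $w^\dagger$ of degree $n-j$ for each cell $w$ of degree $j$. Its differential is $\pd w'^\dagger=\sum\lambda_{ww'}^\dagger w^\dagger$, where $\dagger$ is the involution of $\Z G$ that inverts group elements. We write $|\lambda|$ for the $\ell^1$-norm on $\Z G$.

\begin{dfn}\label{dfn:pattern}
A {\em corner pattern} of dimension $n\geq6$ over $G$ is such a complex $W$ together with the following data.
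\begin{enumerate}
\item Presentations $\cP_-$ and $\cP_+$ over $G$ whose chain complexes are the parts of degree $\leq2$ of $W$ and $W^\dagger$, respectively.
\item For each $3$-cell of $W$ and each $3$-cell of $W^\dagger$, an identity for its boundary.
\end{enumerate}
For cells $w,w'$ of degrees $j,j-1$ we define the {\em multiplicity}
$$
m(w,w'):=\begin{cases}
2 &; j=1,\\
\text{the number of letters $w'^{\,\pm1}$ in the relator $w$} &; j=2,\\
\text{the number of terms with $r_i=w'$ in the identity for $\pd w$} &; j=3,\\
|\lambda_{ww'}| &; 4\leq j\leq n-3 .
\end{cases}
$$
For $j=n,n-1,n-2$ we apply the first three rules to the pair $(w'^\dagger,w^\dagger)$. The {\em size} of the pattern is
$$
|W|:=\sum_{w_n,\ldots,w_0}\;\prod_{j=1}^n m(w_j,w_{j-1}),
$$
where $w_j$ runs through the cells of degree $j$.
\end{dfn}

A pattern has a single cell in each of the degrees $0$ and $n$, and the top cell is a cycle in $\Z\otimes_GW$. The augmentation $W_0\to\Z$ lifts, uniquely up to homotopy, to a chain map from $W$ to any free resolution of $\Z$. The image of the top cell defines the {\em class} $[W]\in H_n(G;\Z)$. No exactness or Poincar\'e duality is required of $W$.

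\begin{thm}\label{thm:real}
Let $n\geq6$ and let $W$ be a corner pattern over $\pi$ with $[W]=[X]_\pi$. Then $X$ carries a Euclidean Morse-Smale pair with $\nu(f,g)=|W|$.
\end{thm}

Together with Lemma~\ref{lem:flow} below, this gives the exact formula
\begin{equation}\label{formula}
\nu(X)=\min\bigl\{\,|W| \;\big|\; W\text{ a corner pattern over $\pi$ with } [W]=[X]_\pi\bigr\}.
\end{equation}

\section{Corner patterns of flows and cycles}\label{patterns}

\subsection{Handle decompositions}\label{handles}

A handle decomposition will be a filtration $V_0\subset\ldots\subset V_n=X$ in which $V_j$ arises from $V_{j-1}$ by attaching $j$-handles. We require that in each level $\pd V_j$ the attaching spheres of the $(j+1)$-handles are transverse to the belt spheres of the $j$-handles. Its {\em corner count} is the sum \eqref{nu}, with flow lines replaced by intersection points of these spheres.

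Handle decompositions and Morse-Smale pairs have the same corner counts. Indeed, any Morse-Smale gradient flow is topologically conjugate to a Euclidean one, see \cite{franks} and \cite[Remark~1.2]{wehrheim}, and conjugacy preserves \eqref{nu}. Since the index decreases along flow lines, the function can then be made self-indexing without changing the gradient-like vector field \cite[\S4]{milnor}. This yields a handle decomposition whose intersection points are the flow lines of index difference $1$. Conversely, a handle decomposition comes from a self-indexing function and a metric that is standard in Morse coordinates \cite[\S3]{milnor}. A small perturbation away from the critical points makes this pair Morse-Smale. It does not change the numbers of transverse intersections of the compact spheres above.

The {\em handle complex} is $C_j=H_j(\ti V_j,\ti V_{j-1})$, where tildes denote preimages in the universal covering of $X$. It is based by a choice of lifts and orientations of the handles. The coefficient $\lambda_{pq}$ is a sum of elements of $\pm\pi$, one for each intersection point. Turning the decomposition upside down gives the complex $C^\dagger$. Here the orientations of cores and cocores determine each other through the orientation of $X$, with signs that depend only on the index.

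We call a decomposition {\em reduced} if it has one $0$-handle and one $n$-handle, and we orient the latter like $X$. Then $\pi_1(V_1)$ is free on the $1$-handles. Each $2$-handle, joined to the base point by a path which also fixes its lift, determines an element of this free group. We obtain a full presentation of $\pi$ with chain complex $C_{\leq2}$, the {\em lower presentation}. The upside down decomposition gives the {\em upper presentation}. For $n\geq6$, a {\em pattern structure} on a reduced decomposition is a choice of words for the relators of these two presentations, together with identities as in Definition~\ref{dfn:pattern}. It makes $C$ a corner pattern with $[C]=[X]_\pi$.

\begin{lem}\label{lem:flow}
Every Morse-Smale pair $(f,g)$ gives rise to a reduced handle decomposition with corner count at most $\nu(f,g)$. For $n\geq6$ this decomposition has a pattern structure with $|C|\leq\nu(f,g)$.
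\end{lem}

\begin{proof}
The $0$-handles and the $1$-handles of a maximal tree form a disc, which we take as the new $0$-handle. Every remaining $1$-handle still has two ends, and the remaining intersections in higher levels are unchanged. So this only deletes terms from \eqref{nu}. We do the same upside down.

For each $2$-handle take the word spelled by the crossings of its attaching circle with the belt spheres. The complement of the belt spheres in $\pd V_2$ deforms into $V_1$. Hence the class in $\pi_2(V_2,V_1)$ of the attaching sphere of a $3$-handle is a product of translates of cores of $2$-handles, with one factor per intersection point. Its boundary in $\pi_1(V_1)$ is trivial, so this product is an identity. We choose the upper data in the same way. Then each multiplicity is at most the corresponding number of intersection points.
\end{proof}

\begin{lem}\label{lem:lower}
In every dimension $n\geq 3$ we have $2\,\|[X]_\pi\|_\Z\leq\nu(X)$.
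\end{lem}

\begin{proof}
Let $C$ be the handle complex of a reduced decomposition. Define an equivariant chain map $\kappa:C\to B(\pi)$ by sending the $0$-cell to $(1)$ and each $1$-cell $x$ to $(1,\bar x)$. For a cell $p$ of higher degree put $\kappa(p):=1*\kappa(\pd p)$, where $1*(g_0,\ldots,g_j)=(1,g_0,\ldots,g_j)$. The $\ell^1$-norms satisfy $|\kappa(x)|=1$ and $|\kappa(p)|\leq\sum_q|\lambda_{pq}|\,|\kappa(q)|$. In the corner count each $1$-handle contributes a factor $2$. So the image of the top cell, which represents $[X]_\pi$, has norm at most half the corner count. Now apply Lemma~\ref{lem:flow}.
\end{proof}

\subsection{The pattern of a cycle}

The chain complex of a cycle need not be a pattern, since links in codimension $3$ need not be spheres. We therefore use chains in the lower half and cochains in the upper half.

\begin{lem}\label{lem:cycle}
For $n\geq6$, every class $a\in H_n(G;\Z)$ is the class of a corner pattern $W$ with $|W|\leq K_n\|a\|_\Z$.
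\end{lem}

\begin{proof}
Let $z$ be a cycle of least norm representing $a$, viewed as a $G$-invariant sum $\ti z=\sum z_\sigma\sigma$ of simplices $\sigma\in G^{n+1}$. The vertices $G$ and all faces of the simplices of $\ti z$ form a locally finite $\Delta$-complex $Z$ with a free $G$-action and finitely many orbits. Its chains $C_i(Z)$ are based by the simplices with first vertex $1$. The dual complex consists of the finitely supported cochains $C^i_c(Z)$, with coboundary $d$. For $\phi\in C^i_c(Z)$ put
$$
\phi\cap\ti z:=\sum_{\sigma=(g_0,\ldots,g_n)}z_\sigma\,\phi(g_0,\ldots,g_i)\,(g_i,\ldots,g_n).
$$
This is equivariant and satisfies $\pd(\phi\cap\ti z)=(-1)^{i+1}d\phi\cap\ti z$. With $k:=\lfloor n/2\rfloor$ we obtain a complex
$$
W:\quad C^0_c(Z)\overset{d}{\to}\ldots\overset{d}{\to}C^{n-k}_c(Z)
\xrightarrow{\;\pd(\,\cdot\,\cap\ti z)\;}C_{k-1}(Z)\overset{\pd}{\to}\ldots\overset{\pd}{\to}C_0(Z).
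$$
The inclusion in degrees $<k$ and the maps $\pm(\,\cdot\cap\ti z)$ in degrees $\geq k$ form a chain map $W\to B(G)$. It sends the top cell to a lift of $\pm z$. After changing the sign of the middle differential if necessary, we have $[W]=a$.

Note that $k\geq3$ and $n-k\geq3$. For both $\cP_-$ and $\cP_+$ we take a generator $x_g$ with $\bar x_g=g$ for each edge $(1,g)$ of $Z$, and a relator $r_{g,h}=x_gx_hx_{gh}^{-1}$ for each triangle $(1,g,gh)$. The boundary of a tetrahedron $(1,g,gh,ghl)$ has the four term identity
$$
(x_g\,r_{h,l}\,x_g^{-1})\;r_{g,hl}\;r_{gh,l}^{-1}\;r_{g,h}^{-1}=1 .
$$
This provides the identities for $W^\dagger$, and also those for $W$ if $k>3$.

For a basis simplex $\tau$ of dimension $n-k$, let $N_\tau$ be the sum of the $|z_\sigma|$ over all $\sigma$ with front face $\tau$. Then $\sum_\tau N_\tau=\|a\|_\Z$, and $\tau^\dagger\cap\ti z$ is a signed sum of $N_\tau$ simplices of dimension $k$. If $k=3$, we obtain an identity for the boundary of $\tau^\dagger$ by concatenating the identities of these tetrahedra or their inverses. Each is first conjugated by $x_{g_{n-k}}$, where $g_{n-k}$ is the last vertex of $\tau$. Thus $W$ is a corner pattern.

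To estimate its size, note that the multiplicities between an $i$-simplex and its faces add up to at most $i+1$, in either half of $W$. So the weighted number of sequences from the top cell to $\tau^\dagger$ is at most $(n-k+1)!$. The multiplicities from $\tau^\dagger$ to degree $k-1$ add up to at most $(k+1)N_\tau$. From a cell of degree $k-1$, the weighted number of sequences to the bottom is at most $k!$. Summing over $\tau$ gives $|W|\leq(n-k+1)!\,(k+1)!\,\|a\|_\Z$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:norm} and \ref{thm:comp}]
Theorem~\ref{thm:norm} follows from Lemmas~\ref{lem:lower} and \ref{lem:cycle} together with Theorem~\ref{thm:real}. For Theorem~\ref{thm:comp}, orient $X'$ so that the sign is positive. Lemma~\ref{lem:flow} provides a pattern $C$ over $\pi$ with class $[X]_\pi$ and $|C|\leq\nu(X)$. Then $\Z\pi'\otimes_{\Z\pi}C$, with the same words and identities, is a pattern over $\pi'$ with class $[X']_{\pi'}$. Its size is at most $|C|$, because $\Z\pi\to\Z\pi'$ does not increase norms. Now apply Theorem~\ref{thm:real} to $X'$.
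\end{proof}

\section{Moves on handle decompositions}\label{moves}

From now on $n\geq6$. This section shows how to prescribe the two presentations of a handle decomposition, how to change the basis of its complex, and how to remove superfluous flow lines.

\subsection{Prescribing the ends}

\begin{lem}\label{lem:ends}
Let $\cP_\pm$ be full presentations of $\pi$. Then $X$ has a reduced handle decomposition whose lower and upper presentations are $\cP_-$ and $\cP_+$, each with finitely many empty relators added.
\end{lem}

\begin{proof}
Take two disjoint discs in $X$ and attach $1$-handles to them along disjoint arcs representing the generators of $\cP_-$ and $\cP_+$, respectively. Represent the relators by disjoint circles in the boundaries of these handlebodies. The circles are contractible in $X$, so by general position they bound disjoint embedded discs in the complement of the handlebodies. Adding tubular neighbourhoods of the discs gives disjoint handlebodies $U_\pm\subset X$ with presentations $\cP_\pm$.

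Let $Y$ be the cobordism between $\pd U_-$ and $\pd U_+$. Since the $U_\pm$ have spines of codimension at least $4$, the inclusions of $U_\pm$, $\pd U_\pm$, and $Y$ into $X$ all induce isomorphisms on $\pi_0$ and $\pi_1$. By the elimination of handles of index $0$ and $1$ \cite{kervaire, wall}, applied from both sides, $Y$ has a handle decomposition with indices in $\{2,\ldots,n-2\}$. Its $2$-handles are attached along circles that are contractible in $Y$, hence in $\pd U_-$. As $\dim\pd U_-\geq5$, these circles can be isotoped into a small disc on the boundary of the $0$-handle. They then contribute empty relators. The $(n-2)$-handles are treated in the same way in $\pd U_+$.
\end{proof}

\subsection{Births and slides}

\begin{lem}\label{lem:slides}
The following changes of the based handle complex of a reduced decomposition are realized by reduced decompositions. The two presentations change only as stated.
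\begin{enumerate}
\item Addition of a direct summand $\Z\pi\overset{1}{\to}\Z\pi$ in degrees $j+1$ and $j$, where $2\leq j\leq n-3$. For $j=2$ this adds an empty relator to the lower presentation, and for $j=n-3$ to the upper one.
\item Addition to a cell of a $\Z\pi$-linear combination of the other cells of the same degree $j$, where $3\leq j\leq n-3$.
\item Replacement of a $2$-cell $r$ with empty relator by $r+z$, where $z$ is a cycle supported on a set of other relators that already form a full presentation. The same holds for $C^\dagger$.
\end{enumerate}
\end{lem}

\begin{proof}
For (1), insert a cancelling pair of critical points in a thin tube of flow lines running from the maximum to the minimum. Part (2) is a sequence of handle slides \cite{kervaire}.

For (3), choose an identity \eqref{identity} for $z$. Slide the handle $r$ successively over the handles $r_i$, with signs $\varepsilon_i$, along bands in $\pd V_1$ representing the words $v_i$. The class of the handle becomes $r+z$. Its relator becomes $\prod v_ir_i^{\varepsilon_i}v_i^{-1}$, which is again the trivial element of the free group.
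\end{proof}

\subsection{Removing flow lines}

\begin{lem}\label{lem:whitney}
Given a pattern structure on a reduced handle decomposition of $X$, there is a Euclidean Morse-Smale pair whose critical points correspond to the handles, with $\#\cM(p,q)=m(p,q)$ whenever $|p|=|q|+1$.
\end{lem}

\begin{proof}
An isotopy of the link of attaching spheres in $\pd V_j$ is realized by changing the gradient-like vector field in a collar of this level \cite[\S4]{milnor}. This does not affect the intersections of attaching and belt spheres in any other level. So we may treat each level separately, and by symmetry it suffices to consider $j\leq n-4$. For $j=0$ there is nothing to do.

For $j=1$, each of the given words is spelled by an embedded circle in $\pd V_1$ that crosses the belt spheres once for each letter. These circles are homotopic to the attaching circles, since $\pi_1(\pd V_1)=\pi_1(V_1)$. Homotopic links of circles in a manifold of dimension at least $4$ are isotopic.

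For $3\leq j\leq n-4$, the attaching and belt spheres have dimension and codimension at least $3$ in $\pd V_j$, and $\pi_1(\pd V_j)=\pi$. The Whitney trick cancels any two intersection points that contribute $g$ and $-g$ to the same coefficient $\lambda_{pq}$. By general position the Whitney discs avoid all other spheres. In the end $|\lambda_{pq}|$ points remain.

It remains to treat $j=2$. The complement $Y^\circ$ of the belt spheres in $Y:=\pd V_2$ is diffeomorphic to the complement of the attaching circles in $\pd V_1$. Hence $\pi_1(Y^\circ)$ is the free group on the generators, and the meridians of the belt spheres represent the relators. The identity chosen for a $3$-handle $p$ therefore gives a map from a sphere with holes to $Y^\circ$, with one meridian on the boundary for each term. Filling in meridian discs gives a map $S^2\to Y$. It meets the belt sphere of each $2$-handle $q$ transversely in $m(p,q)$ points, and it has a lift with class $\pd p\in C_2$. By general position these maps form an embedded link $L'\subset Y$.

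The manifold $V_2$ is obtained from a collar of $Y$ by attaching handles of index at least $n-2\geq4$. So $\pi_2(Y)=\pi_2(V_2)=H_2(\ti V_2)$ injects into $C_2$, and $L'$ is homotopic to the link $L$ of attaching spheres. For $n\geq7$ a generic homotopy of surfaces in $Y$ is an isotopy, and we are done.

For $n=6$ a generic homotopy is an isotopy except at finitely many times, at which two sheets cross in one point. We avoid each crossing by letting one sheet drag a finger of the other behind it. Thus $L$ is isotopic to a link obtained from $L'$ by finitely many finger moves. Each is supported in an arbitrarily thin neighbourhood of an arc with ends on $L'$. The belt spheres have codimension $2$ in $Y$, so these arcs can be moved off them. The resulting link meets the belt spheres exactly where $L'$ does.

Finally, we pass to a Euclidean Morse-Smale pair as in Section~\ref{handles}.
\end{proof}

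\section{Realization of corner patterns}\label{real}

This section proves Theorem~\ref{thm:real}. We fix a corner pattern $W$ over $\pi$ with $[W]=[X]_\pi$.

\subsection{Matching the ends}

Since $\pi$ is finitely presented, we can make $\cP_-$ full by adding finitely many generators and relators. We add the corresponding cells to $W$. The new relators occur in no identity, and the new generators occur only in new relators, so $|W|$ does not change. The old complex is a subcomplex of the new one with the same top and bottom cell, so $[W]$ does not change either. In the same way we make $\cP_+$ full by enlarging $W^\dagger$. This time the old complex is a quotient of the new one, again with the same top and bottom cell.

Now Lemma~\ref{lem:ends} gives a reduced handle decomposition, whose complex we denote by $C$. After adding its extra empty relators to $W$ as well, we have
$$
W_j=C_j\qquad\text{for } j\leq2\text{ and for }j\geq n-2 .
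$$
The differentials $\pd_W$ and $\pd_C$ agree on cells of degree $1$, $2$, $n-1$, and $n$, and both complexes have the same full presentations.

\subsection{Construction of comparison maps}

Extend $C_2\to C_1\to C_0$ to a based free resolution $(E,\pd_E)$ of $\Z$ over $\Z\pi$, possibly of infinite rank. The next lemma is the only place where we use the assumption on the class of $W$.

\begin{lem}\label{lem:compare}
There are chain maps $\alpha:C\to E$ and $\beta:W\to E$ that are the identity in degrees $\leq2$ and agree with each other in degrees $n-1$ and $n$.
\end{lem}

\begin{proof}
As $E$ is exact, the identity in degrees $\leq2$ extends to chain maps $\alpha$ and $\beta$. Since the upper presentation is full, the sequence
\begin{equation}\label{exact}
{\rm Hom}(C_{n-2},E_i)\to{\rm Hom}(C_{n-1},E_i)\to{\rm Hom}(C_n,E_i)\to\Z\otimes_\pi E_i\to0
\end{equation}
is exact for each $i$. Here homomorphisms are $\Z\pi$-linear, and the last map evaluates on the top cell. Indeed, for $\Z\pi$ in place of $E_i$ this is the augmented chain complex of $\cP_+$ up to the involution, and $E_i$ is a direct sum of copies of $\Z\pi$.

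The assumption $[W]=[C]$ says that the image of $\alpha_n-\beta_n$ in $\Z\otimes_\pi E_n$ is a boundary. By \eqref{exact} we thus find maps $s_j:C_j\to E_{j+1}$ for $j=n,n-1$ with
$$
\alpha_n-\beta_n=\pd_Es_n+s_{n-1}\pd_C .
$$
Applying $\pd_E$ gives $(\alpha_{n-1}-\beta_{n-1}-\pd_Es_{n-1})\,\pd_C=0$. So \eqref{exact} also provides a map $s_{n-2}$ with
$$
\alpha_{n-1}-\beta_{n-1}=\pd_Es_{n-1}+s_{n-2}\pd_C .
$$
Put $s_j=0$ for $j<n-2$ and replace $\beta$ by $\beta+\pd_Es+s\,\pd_W$.
\end{proof}

The remaining difference $\delta:=\alpha_{n-2}-\beta_{n-2}:C_{n-2}\to E_{n-2}$ satisfies
\begin{equation}\label{delta}
\pd_E\,\delta=\alpha\,\pd_C-\beta\,\pd_W \;\text{ on } C_{n-2},\qquad\qquad \delta\,\pd_C=0\;\text{ on } C_{n-1} .
\end{equation}
We fix a finite based subcomplex $F\subset E$ in degrees $\leq n-2$ that contains $E_{\leq2}$ and the images of $\alpha$ and $\beta$ in degrees $\leq n-2$.

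\subsection{Construction of the handles}

Using Lemma~\ref{lem:slides}~(1), we introduce two kinds of cancelling pairs. We write $\pd$ for the differential of the enlarged handle complex, which restricts to $\pd_C$ on $C$.
\begin{itemize}
\item For each cell $e$ of $F$ of degree $3\leq j\leq n-2$ we introduce a $j$-handle, also called $e$, and a $(j-1)$-handle $e'$, with $\pd e=e'$.
\item For each cell $w$ of $W$ of degree $3\leq j\leq n-3$ we introduce a $(j+1)$-handle $\widehat w$ and a $j$-handle $w'$, with $\pd\widehat w=w'$.
\end{itemize}
Let $\cB$ be the set of all the handles $e$ and $\widehat w$. Their indices lie in $\{3,\ldots,n-2\}$. We extend the notation linearly and put $\widehat w=w'=0$ for $w\in W_{\leq2}$. Since $F_{\leq2}=C_{\leq2}$, every element of $F$ is now a chain of handles. So we can define linear maps to the handle complex by
\begin{align*}
\iota(e)&:=e'-\pd_Ee &&\text{for } e\in F_j,\; 3\leq j\leq n-2,\\
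a(c)&:=c-\alpha(c) &&\text{for } c\in C_j,\; j\leq n-3,\\
u(w)&:=w'+\beta(w)+\widehat{\pd_Ww} &&\text{for } w\in W_j,\; j\leq n-3,\\
u(t)&:=t-\delta(t)+\widehat{\pd_Wt} &&\text{for } t\in W_{n-2}=C_{n-2}.
\end{align*}
We also put $\iota=0$ on $F_{\leq2}$ and $u={\rm Id}$ in degrees $n-1$ and $n$. In degrees $\leq2$ the formulas give $a=0$ and $u={\rm Id}$.

On all of $F$ we have $\pd=\pd_E+\iota$. Together with \eqref{delta} this yields
\begin{equation}\label{boundary}
\begin{aligned}
\pd\,\iota(e)&=-\iota(\pd_Ee),\\
\pd\,a(c)&=a(\pd_Cc)-\iota(\alpha c),\\
\pd\,u(w)&=u(\pd_Ww)+\iota(\beta w) &&\text{in degrees }\leq n-3,\\
\pd\,u(t)&=u(\pd_Wt)+a(\pd_Ct)-\iota(\delta t) &&\text{in degree } n-2,\\
\pd\,u(y)&=u(\pd_Wy) &&\text{in degrees } n-1,\,n.
\end{aligned}
\end{equation}
The first three lines use only that $\alpha$ and $\beta$ are chain maps. For the fourth we compute
$$
\pd\,u(t)=\pd_Ct-\pd_E\delta t-\iota(\delta t)+(\pd_Wt)'
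=\bigl(\pd_Ct-\alpha\pd_Ct\bigr)+\bigl((\pd_Wt)'+\beta\pd_Wt\bigr)-\iota(\delta t).
$$
The last line holds since $\delta$ and $\pd_W$ both vanish on the image of $C_{n-1}$.

\begin{lem}\label{lem:basis}
There is a reduced handle decomposition of $X$ with the enlarged handle complex, whose basis consists of the following three families:
\begin{itemize}
\item the elements $u(w)$ for all cells $w$ of $W$;
\item the set $\cA$ of the elements $\iota(e)$ and $a(c)$, for the cells $e$ of $F$ of degree $3,\ldots,n-2$ and the cells $c$ of $C$ of degree $3,\ldots,n-3$;
\item the set $\cB$.
\end{itemize}
Its lower presentation is $\cP_-$ with an empty relator for each $2$-cell in $\cA$. Its upper presentation is $\cP_+$ with an empty relator for each $(n-2)$-cell in $\cB$.
\end{lem}

\begin{proof}
We have to make the replacements
$$
e'\leadsto\iota(e),\qquad c\leadsto a(c),\qquad w'\leadsto u(w),\qquad t\leadsto u(t),
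$$
while keeping $\cB$ fixed. In degrees $3,\ldots,n-3$ each replacement adds a linear combination of elements of $\cB$, so Lemma~\ref{lem:slides}~(2) applies. In degree $2$ the handle $e'$ has an empty relator and is changed by the cycle $-\pd_Ee\in C_2$, so Lemma~\ref{lem:slides}~(3) applies.

In degree $n-2$ we have $u(t)=t+\sum_{b\in\cB}\mu_{tb}\,b$ for some $\mu_{tb}\in\Z\pi$. In the dual complex this change of basis keeps the cells $t^\dagger$ and replaces $b^\dagger$ by $b^\dagger-\sum_t\mu_{tb}^\dagger t^\dagger$. The old cell $b^\dagger$ has an empty relator and hence is a cycle. The new one is a cycle by the last line of \eqref{boundary}. Their difference is therefore a cycle supported on the relators of $\cP_+$, and Lemma~\ref{lem:slides}~(3) applies again.
\end{proof}

\subsection{Counting the corners}

We equip the decomposition of Lemma~\ref{lem:basis} with a pattern structure. For the relators we use the words of $W$, and empty words for the additional relators. The lower identities are chosen using \eqref{boundary}, as follows.
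\begin{itemize}
\item The boundary of a $3$-cell in $\cA$ is a combination of $2$-cells in $\cA$. These have empty relators, so we can take an identity that involves only them.
\item The boundary of a $3$-cell $u(w)$ is $\pd_Ww$ plus a combination of $2$-cells in $\cA$. We take the identity given by $W$ and append terms with these empty relators.
\item For a $3$-cell in $\cB$ we take any identity.
\end{itemize}
For the upper identities, note that no element of $\cB$ appears on the right hand side of \eqref{boundary}. Hence for an $(n-3)$-cell $b\in\cB$, the boundary of $b^\dagger$ involves only duals of cells in $\cB$, which have empty relators. We take an identity that involves only these. For an $(n-3)$-cell $u(w)$, the boundary of $u(w)^\dagger$ is its boundary in $W^\dagger$ plus a combination of duals of cells in $\cB$. We take the identity given by $W$ and append terms with these empty relators. For the $(n-3)$-cells in $\cA$ we take any identities.

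By these choices near the ends, and by \eqref{boundary} in the middle degrees, the multiplicities between cells of adjacent degrees satisfy
\begin{align*}
m(p,q)&=0 &&\text{if } p\in\cA,\; q\notin\cA,\\
m(p,q)&=0 &&\text{if } p\notin\cB,\; q\in\cB,\\
m(u(w_1),u(w_2))&=m(w_1,w_2) &&\text{for cells $w_1,w_2$ of } W.
\end{align*}
Lemma~\ref{lem:whitney} provides a Euclidean Morse-Smale pair $(f,g)$ on $X$ whose numbers of flow lines are exactly these multiplicities. Its maximum and minimum lie neither in $\cA$ nor in $\cB$. A maximally broken trajectory starts at the maximum, so it never enters $\cB$. It ends at the minimum and cannot leave $\cA$, so it never enters $\cA$ either. Hence it breaks only at critical points of the form $u(w)$, and \eqref{nu} becomes $\nu(f,g)=|W|$. This proves Theorem~\ref{thm:real}. \qed

\end{document}
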